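# A short proof of $C^{1,1}$ regularity for geodesics of $k$-positive potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin recently proved that the weak geodesic between two smooth $k$-positive potentials on a compact Kähler manifold is $C^{1,1}$ in space and time, up to the boundary. We give a short proof of the full theorem. One tensor maximum principle replaces the separate estimates for the complex Hessian, the real Hessian and the mixed derivatives. The gradient bound then follows from Taylor's formula along the continuity path, without blow-up or a Liouville theorem.

## 1. Introduction

### 1.1. The theorem

Let $(X,\omega)$ be a compact Kähler manifold of complex dimension $n$, and let $1\le k\le n$. Let $\mathcal H_k$ be the space of smooth functions $\varphi$ such that $\omega_\varphi=\omega+\sqrt{-1}\,\partial\bar\partial\varphi$ is $k$-positive. This means that the elementary symmetric functions $\sigma_1,\dots,\sigma_k$ of its eigenvalues are positive. The geodesic equation in $\mathcal H_k$, derived by Guo–Smith–Tong [GST], is

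$$
u_{tt}\,\omega_u^k\wedge\omega^{n-k}-k\sqrt{-1}\,\partial_Xu_t\wedge\bar\partial_Xu_t\wedge\omega_u^{k-1}\wedge\omega^{n-k}=0
\quad\text{on } Y=X\times[0,1]. \tag{1.1}
$$

We use real notation. Let $J$ be the complex structure and $g=\langle\cdot,\cdot\rangle$ the Riemannian metric. For a real symmetric form $N$ on $T_xX$, let $N^{1,1}=(N_{i\bar j})$ be its Hermitian part in a unitary frame. We normalize $g$ so that $(g+\nabla^2\varphi)^{1,1}$ is the matrix of $\omega_\varphi$. Put

$$
\Gamma=\{N:\ \sigma_j(N^{1,1})>0\text{ for }1\le j\le k\},\qquad
f(N)=\Big(\sigma_k(N^{1,1})\big/\tbinom nk\Big)^{1/k}.
$$

Give $Y$ the metric $\bar g=g+dt^2$. A symmetric form $B$ on $TY$ has blocks $A=B|_{TX}$, $b=B(\partial_t,\cdot)|_{TX}$ and $c=B(\partial_t,\partial_t)$. Set

$$
S(B)=A-\frac{b\otimes b}{c},\qquad
\mathcal C=\{B:\ c>0,\ S(B)\in\Gamma\},\qquad
B_u=g+\nabla^2u .
$$

A bounded upper semicontinuous function on $X\times(0,1)$ is a *subsolution* if $B_\phi\in\overline{\mathcal C}$ wherever a smooth function $\phi$ touches it from above. A bounded lower semicontinuous function is a *supersolution* if $B_\phi\notin\mathcal C$ wherever a smooth $\phi$ touches it from below. A *viscosity solution* is both. The *weak geodesic* $U$ joining $\varphi_0$ to $\varphi_1$ is the supremum of all subsolutions $v$ with

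$$
\limsup_{(y,t)\to(x,j)}v(y,t)\le\varphi_j(x)\qquad(x\in X,\ j=0,1). \tag{1.2}
$$

These definitions agree with those of [J, §§2, 7]. The Hermitian block matrix used there is the image of $B$ under a surjective linear map, and $\mathcal C$ is the preimage of the cone used there.

**Theorem.** *Let $\varphi_0,\varphi_1\in\mathcal H_k$. Choose $M\ge1$ and $0<\delta<\frac12$ such that*

$$
\|\varphi_j\|_{C^3(X)}\le M,\qquad (1-2\delta)g+\nabla^2\varphi_j\in\Gamma\qquad(j=0,1). \tag{1.3}
$$

*Then the weak geodesic $U$ belongs to $C^{1,1}(Y)$, and*

$$
\|U\|_{C^1(Y)}+\|\nabla^2U\|_{L^\infty(Y)}\le C(X,\omega,M,\delta).
$$

*It is the unique continuous viscosity solution with boundary values $\varphi_0,\varphi_1$, and it satisfies (1.1) almost everywhere. Every slice is weakly $k$-positive: for each $t$, we have $g+\nabla_X^2U(\cdot,t)\in\overline\Gamma$ almost everywhere on $X$.*

### 1.2. Previous results

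For $k=n$, Chen [Ch] constructed weak geodesics with bounded complex Hessian, and Chu–Tosatti–Weinkove [CTW] proved that they are $C^{1,1}$. For $k=1$, existence is due to Chen–He [CH] and $C^{1,1}$ regularity to Chu [Chu]. For general $k$, the theorem is due to Jin [J, Theorem 1.1]. Ghosh–Jin–Wang–Xu [GJWX] prove it for a larger class of polynomial equations.

Both [J] and [GJWX] regularize the equation, pass to the partial Legendre transform $Z(x,s)$ in time, and prove spatial and mixed Hessian estimates. The proof in [J] has four interior estimates:

1. a complex Hessian estimate of Hou–Ma–Wu type [HMW];
2. a gradient estimate, by blow-up and the Liouville theorem of Dinew–Kołodziej [DK];
3. a spatial real Hessian estimate, following Chu–McCleerey [CM];
4. a mixed derivative estimate, which uses a further maximum principle and inequalities specific to $\sigma_k$.

Uniqueness is then obtained from the Crandall–Ishii–Lions comparison theory.

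### 1.3. What is new

Our contribution is the proof. We replace all four interior estimates by the single inequality

$$
\nabla^2Z\le C\big(1+\sup|\nabla_XZ|\big)^2g+ds^2 \tag{1.4}
$$

for the full real Hessian in $(x,s)$. To prove it, we add two second derivative tests involving the same infinitesimal unitary rotation. The third and fourth derivatives cancel, up to curvature terms. We never differentiate an eigenvalue or compute $D^2f$, and there is no case analysis on eigenvalues.

Inequality (1.4) and Taylor's formula show that the gradient bound at most doubles over a fixed step of the continuity path. This gives the gradient estimate. Uniqueness follows by using the smooth approximate solutions as test functions.

Several ingredients come from earlier work.

- The regularization, the Legendre transform, the barrier, the estimate of $u_{tt}$ and the continuity path are those of [J]. We prove everything we need about them.
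- The weight in our maximum principle is of the kind used in [HMW]. On closed manifolds, a real Hessian bound quadratic in the gradient was proved by Chu–Huang–Zhang [CHZ].
- Varying the null vector in a tensor maximum principle is an idea of Andrews [A].
- Infinitesimal rotations were used for degenerate equations in Euclidean domains by Krylov [K2] and Ivochkina–Trudinger–Wang [ITW], and recently in $\mathbb C^n$ by Gao–Ma–Yu–Zhang [GMYZ].
- For Hessian equations, Chu–Liu [CL] avoid the Liouville theorem by combining a modulus of continuity with the estimate of [HMW]. Guo–Song [GS] and Huang–Zhang–Zhang [HZZ] avoid it by comparison with a nearby smooth function. Lemma 4 is an elementary argument in the same spirit.

### 1.4. Results used without proof

We use the following classical facts [G, CNS].

**(F1)** $\Gamma$ is an open convex cone, stable under adding nonnegative forms, and $\operatorname{tr}N>0$ on $\Gamma$.

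**(F2)** On $\Gamma$, the function $f$ is smooth, positive, concave and homogeneous of degree one. It tends to $0$ at $\partial\Gamma$, and $f(g)=1$. Moreover, $Df(N)[N']>0$ when $N'\ge0$ and $N'\neq0$.

**(F3)** $\Gamma$ and $f$ are invariant under the unitary group of $T_xX$, and $f(N)$ depends only on $N+N(J\cdot,J\cdot)$.

Any smooth concave function $\Phi$ on a convex cone that is homogeneous of degree one is superadditive and satisfies

$$
D\Phi(B)[B]=\Phi(B),\qquad D\Phi(B)[B']\ge\Phi(B') \tag{1.5}
$$

for $B,B'$ in the cone.

We also use linear Schauder theory and the Evans–Krylov theorem up to the boundary ([E, K1, CKNS]; see [GT, §17.8]), in the following form.

**(EK)** On a compact manifold with smooth boundary, consider a smooth equation that is concave and strictly elliptic on a fibrewise convex open set of Hessians. Suppose a family of smooth solutions is bounded in $C^2$, has Hessians in a compact subset of that set, and has boundary values bounded in $C^\infty$. Then the family is bounded in $C^{2,\beta}$ for some $\beta>0$, and hence in $C^\infty$.

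A constant is *uniform* if it depends only on $X,\omega,M,\delta$. Unless stated otherwise, $C$ denotes a uniform constant.

## 2. The regularized equation

For $B\in\mathcal C$, put $F(B)=\sqrt{c\,f(S(B))}$.

**Lemma 1.** *The set $\mathcal C$ is an open convex cone, stable under adding nonnegative forms. The function $F$ is smooth, concave and homogeneous of degree one. Moreover, $DF(B)[B']>0$ when $B'\ge0$ and $B'\ne0$.*

*Proof.* If $c>0$, then

$$
S(B)(\xi,\xi)=\min_{r\in\mathbb R}B(\xi+r\partial_t,\xi+r\partial_t),
$$

and the minimum is attained at the vector $\hat\xi=\xi-b(\xi)\partial_t/c$. So $S$ is monotone, concave and homogeneous. With (F1), this gives the assertions about $\mathcal C$. It also shows that $F$ is the geometric mean of two positive concave functions, so $F$ is concave.

Let $B'\ge0$. The derivatives of $c$ and $S(B)(\xi,\xi)$ in the direction $B'$ are $B'(\partial_t,\partial_t)$ and $B'(\hat\xi,\hat\xi)$. These are nonnegative. They all vanish only if $B'=0$, because $\partial_t$ and the vectors $\hat\xi$ span the tangent space. Now apply (F2). ∎

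For $0<\varepsilon\le1$, consider the problem

$$
u\in C^\infty(Y),\qquad B_u\in\mathcal C\ \text{ and }\ F(B_u)=\varepsilon\ \text{ on }Y,\qquad u(\cdot,j)=\varphi_j. \tag{2.1}
$$

Given a solution, let $\mathcal Lv=DF(B_u)[\nabla^2v]$. This operator is strictly elliptic, and the trace of its coefficient matrix is $\mathcal T=DF(B_u)[\bar g]>0$.

We use the barrier

$$
\underline u=h-mt(1-t),\qquad h=(1-t)\varphi_0+t\varphi_1 .
$$

The form $B'=B_{\underline u}-\delta\bar g$ has $b=d(\varphi_1-\varphi_0)$ and $c=2m-\delta$. For large uniform $m$, therefore,

$$
S(B')\ge\big[(1-2\delta)g+\nabla_X^2h\big]+\tfrac\delta2 g .
$$

The bracket lies in $\Gamma$, so $B'\in\mathcal C$ and $F(B')^2\ge(2m-\delta)\delta/2$. Fix a uniform $m$ so large that also $F(B')\ge3$. Then (1.5) gives

$$
DF(B_u)[B_{\underline u}]\ge3+\delta\mathcal T,\qquad \mathcal L(\underline u-u)\ge\delta\mathcal T. \tag{2.2}
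$$

**Lemma 2.** *Every solution of (2.1) satisfies*

$$
0\le u-\underline u\le mt(1-t),\qquad |u|+|u_t|\le C. \tag{2.3}
$$

*If $\tilde u$ is a solution with the same $\varepsilon$ and any boundary values, then $\sup_Y|u-\tilde u|=\sup_{\partial Y}|u-\tilde u|$.*

*Proof.* The maximum principle and (2.2) give $\underline u\le u$. Since $u_{tt}>0$, we have $u\le h$ and

$$
\underline u_t(\cdot,0)\le u_t(\cdot,0)\le u_t\le u_t(\cdot,1)\le\underline u_t(\cdot,1).
$$

This proves (2.3). By (1.5), $\mathcal L(\tilde u-u)\ge0$, so $\tilde u-u$ attains its maximum on $\partial Y$. Exchanging $u$ and $\tilde u$ finishes the proof. ∎

## 3. The main estimate

Let $u$ solve (2.1), and put

$$
\ell=\ell(u)=1+\sup_Y|\nabla_Xu|,\qquad Z(x,s)=\min_{0\le t\le1}\big(u(x,t)-st\big).
$$

Since $u_{tt}>0$, the map $(x,t)\mapsto(x,u_t(x,t))$ is a diffeomorphism from $Y$ onto a compact domain $\Omega\subset X\times\mathbb R$. The restriction $Z|_\Omega=u-tu_t$ is smooth up to the boundary.

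Let $H=\nabla^2Z$ be its Hessian for the metric $g+ds^2$, and let $N=H|_{TX}$. Differentiating $Z=u-st$ and $s=u_t$ gives $\nabla_XZ=\nabla_Xu$, $Z_s=-t$, and

$$
H(\xi+\rho\partial_s,\xi+\rho\partial_s)=\nabla^2u(\xi,\xi)-\frac{(\rho-du_t(\xi))^2}{u_{tt}}
\qquad(\xi\in TX,\ \rho\in\mathbb R). \tag{3.1}
$$

In particular, $g+N=S(B_u)$ and $Z_{ss}=-1/u_{tt}$. Equation (2.1) becomes

$$
f(g+N)+\varepsilon^2Z_{ss}=0. \tag{3.2}
$$

By Lemma 2 and (F1), on $\Omega$ we have

$$
|Z|\le C,\qquad|\nabla_XZ|\le\ell,\qquad|Z_s|\le1,\qquad Z_{ss}<0,\qquad\operatorname{tr}N>-2n. \tag{3.3}
$$

**Proposition 3.** *There are uniform constants $\varepsilon_0\in(0,1]$ and $C_1\ge M$ such that, for $\varepsilon\le\varepsilon_0$,*

$$
H\le C_1\ell^2g+ds^2\quad\text{on }\Omega .
$$

*Proof.* Put

$$
G=\ell^{-2}|\nabla_XZ|^2+Z_s^2\le2,\qquad w=aZ-Z^2-\eta G .
$$

The uniform constants $a\ge1$ and $0<\eta\le1/a$ will be chosen at the end. In this proof, $C$ is independent of $a$ and $\eta$, while $C_a$ may depend on $a$ but not on $\eta$.

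Let $\mu$ be the maximum of

$$
e^{-w}\big(H(\zeta,\zeta)-\rho^2\big)
$$

over all points of $\Omega$ and all vectors $\zeta=\xi+\rho\partial_s$ with $|\xi|=1$. The maximum is attained because $Z_{ss}<0$. Fix a maximizing point $z_0$ and vector $\zeta=\xi+\rho\partial_s$, and set $\lambda=\mu e^{w(z_0)}$. Then

$$
T:=\mu e^wg+ds^2-H\ge0\ \text{ on }\Omega,\qquad T(\zeta,\cdot)=0\ \text{ at }z_0 .
$$

Since $|w|\le C_a$, it suffices to prove that $\lambda\le\max\{M,\ell^2/\eta^2\}$. If $z_0\in\partial\Omega$, then (3.1) gives $\lambda\le\nabla^2\varphi_j(\xi,\xi)\le M$ for $j=0$ or $1$. So suppose, for a contradiction, that $z_0$ is interior and

$$
\ell^2\le\eta^2\lambda. \tag{3.4}
$$

All computations below are at $z_0$. We first note that

$$
H(\zeta,v)=\lambda\langle\xi,v\rangle\quad(v\in TX),\qquad|N|\le C\lambda,\qquad\rho^2\le C\lambda. \tag{3.5}
$$

The first statement is $T(\zeta,v)=0$. The second follows from $N\le\lambda g$, $\operatorname{tr}N>-2n$ and $\lambda\ge1$. For the third, $T(\zeta,\cdot)=0$ gives

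$$
\lambda-N(\xi,\xi)=T(\xi,\xi)=\rho^2T(\partial_s,\partial_s)=\rho^2(1-Z_{ss})\ge\rho^2 .
$$

**Step 1: the weight.** By (F2) and (F3), $Df(g+N)$ is positive definite and $J$-invariant. Diagonalizing it and scaling the eigenvectors gives $e_1,\dots,e_{2n}\in TX$ with $e_{n+i}=Je_i$ and

$$
Df(g+N)[N']=\sum_{\alpha\ge1}N'(e_\alpha,e_\alpha).
$$

Put $e_0=\varepsilon\partial_s$. Unrestricted sums run over $0\le\alpha\le2n$, and we write $\phi_\alpha=d\phi(e_\alpha)$. The linearization of (3.2) is $L\phi=\sum\nabla^2\phi(e_\alpha,e_\alpha)$. Define $\tau,Q,E\ge0$ by

$$
\tau=\sum_{\alpha\ge1}|e_\alpha|^2,\qquad
Q^2=\sum_{\alpha\ge1}Z_\alpha^2,\qquad
E^2=\sum\Big(\ell^{-2}|\nabla_{e_\alpha}\nabla_XZ|^2+H(e_\alpha,\partial_s)^2\Big).
$$

By (1.5) and (3.2), we have $\tau=Df(g+N)[g]\ge1$ and $LZ=-\tau$.

The curvature tensor $\operatorname{Rm}$ of $X\times\mathbb R$ and its covariant derivative take values in $TX$. They vanish when any argument is $\partial_s$. The Ricci identity reads

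$$
(\nabla_{v_1}H)(v_2,v_3)-(\nabla_{v_2}H)(v_1,v_3)=-dZ\big(\operatorname{Rm}(v_1,v_2)v_3\big). \tag{3.6}
$$

Let $V=\ell^{-2}\nabla_XZ+Z_s\partial_s$. Differentiating (3.2) gives $\sum(\nabla_VH)(e_\alpha,e_\alpha)=0$. Hence, by (3.6),

$$
G_\alpha=2H(e_\alpha,V),\qquad LG=2E^2+2\sum(\nabla_{e_\alpha}H)(V,e_\alpha)\ge2E^2-C\tau .
$$

It follows that

$$
Lw=-(a-2Z)\tau-2\sum Z_\alpha^2-\eta LG\le-(a-C)\tau-2Q^2-2\eta E^2. \tag{3.7}
$$

For $v\in TX$ and $r\in\mathbb R$, the Cauchy–Schwarz inequality gives

$$
\sum H(e_\alpha,v+r\partial_s)^2\le(\ell^2|v|^2+r^2)E^2 .
$$

Apply this to $V$ and to $\zeta$. Using (3.4) and (3.5), we get

$$
\sum G_\alpha^2\le8E^2,\qquad
\ell^2\sum_{\alpha\ge1}\langle\xi,e_\alpha\rangle^2\le\frac{\ell^2(\ell^2+\rho^2)}{\lambda^2}E^2\le C\eta^2E^2. \tag{3.8}
$$

**Step 2: two second derivative tests.** Let $R$ be a skew-symmetric endomorphism of $TX$ at $z_0$ that commutes with $J$. Extend it by $R\partial_s=0$. Along each geodesic through $z_0$, we identify tangent spaces by parallel transport. This preserves $g$, $J$ and $\partial_s$.

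First, follow the geodesic with initial velocity $\zeta$, and let $H_r$ be the value of $H$ at time $r$. Since $e^{rR}$ is unitary, (F3) shows that the form $H_r(e^{rR}\cdot,e^{rR}\cdot)$ also satisfies the algebraic relation (3.2). By concavity of $f$, the function

$$
r\mapsto\sum H_r(e^{rR}e_\alpha,e^{rR}e_\alpha)
$$

therefore has a minimum at $r=0$. Taking its second derivative gives

$$
0\le\sum\Big[(\nabla^2_{\zeta,\zeta}H)(e_\alpha,e_\alpha)+4(\nabla_\zeta H)(e_\alpha,Re_\alpha)+2H(Re_\alpha,Re_\alpha)+2H(e_\alpha,R^2e_\alpha)\Big]. \tag{3.9}
$$

Second, follow the geodesic with initial velocity $e_\alpha$. Along it, the function

$$
T(\zeta+rRe_\alpha,\zeta+rRe_\alpha)=\mu e^w|\xi+rRe_\alpha|^2+\rho^2-H(\zeta+rRe_\alpha,\zeta+rRe_\alpha)
$$

is nonnegative and vanishes at $r=0$. Define a quadratic form on $\mathbb R\oplus TX$ by

$$
q(y,v)=y^2+4y\langle\xi,v\rangle+2|v|^2 .
$$

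Taking second derivatives at $r=0$ and summing over $\alpha$ gives

$$
\begin{aligned}
0\le{}&\lambda Lw+\lambda\sum q(w_\alpha,Re_\alpha)\\
&-\sum\Big[(\nabla^2_{e_\alpha,e_\alpha}H)(\zeta,\zeta)+4(\nabla_{e_\alpha}H)(\zeta,Re_\alpha)+2H(Re_\alpha,Re_\alpha)\Big].
\end{aligned} \tag{3.10}
$$

Now add (3.9) and (3.10). The terms $H(Re_\alpha,Re_\alpha)$ cancel. By (3.6), the terms containing $\nabla H$ contribute at most $C\ell|R|\tau$. For the terms containing $\nabla^2H$, differentiate (3.6) and apply the Ricci identity to $H$. For $e=e_\alpha$, this gives

$$
\begin{aligned}
(\nabla^2_{e,e}H)(\zeta,\zeta)-(\nabla^2_{\zeta,\zeta}H)(e,e)
={}&2H\big(\zeta,\operatorname{Rm}(\xi,e)e\big)-2H\big(e,\operatorname{Rm}(e,\xi)\xi\big)\\
&+dZ\big((\nabla_\xi\operatorname{Rm})(\xi,e)e-(\nabla_e\operatorname{Rm})(e,\xi)\xi\big).
\end{aligned}
$$

The right side vanishes for $\alpha=0$. For $\alpha\ge1$, its absolute value is at most $C\lambda|e_\alpha|^2$, by (3.5) and $\ell\le\lambda$. Dividing the sum of (3.9) and (3.10) by $\lambda$, we obtain

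$$
0\le Lw+\sum q(w_\alpha,Re_\alpha)+\frac2\lambda\sum H(e_\alpha,R^2e_\alpha)+C\Big(1+\frac{\ell|R|}\lambda\Big)\tau. \tag{3.11}
$$

**Step 3: the choice of rotation.** Put $p=(a-2Z)\nabla_XZ$. Take $R=K-K^*$, where $K$ and its adjoint are

$$
Kv=-\tfrac12\big(\langle p,v\rangle\xi+\langle Jp,v\rangle J\xi\big),\qquad
K^*v=-\tfrac12\big(\langle\xi,v\rangle p+\langle J\xi,v\rangle Jp\big).
$$

Then $R$ is skew-symmetric and commutes with $J$. Also $|R|\le Ca\ell$, so $\ell|R|/\lambda\le Ca\eta^2\le C$.

For $\alpha\ge1$, write

$$
(w_\alpha,Re_\alpha)=\big(\langle p,e_\alpha\rangle,Ke_\alpha\big)-\big(\eta G_\alpha,K^*e_\alpha\big). \tag{3.12}
$$

Since $e_{n+i}=Je_i$, we have $\sum_{\alpha\ge1}\langle Jv,e_\alpha\rangle^2=\sum_{\alpha\ge1}\langle v,e_\alpha\rangle^2$ for every $v\in TX$. This gives the cancellation for which $K$ was chosen:

$$
\sum_{\alpha\ge1}q\big(\langle p,e_\alpha\rangle,Ke_\alpha\big)=(1-2+1)\sum_{\alpha\ge1}\langle p,e_\alpha\rangle^2=0 .
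$$

The same identity and (3.8) bound the two parts of (3.12):

$$
\sum_{\alpha\ge1}\big(\langle p,e_\alpha\rangle^2+|Ke_\alpha|^2\big)\le C_aQ^2,\qquad
\sum_{\alpha\ge1}\big(\eta^2G_\alpha^2+|K^*e_\alpha|^2\big)\le C_a\eta^2E^2 .
$$

Expanding $q$ and using Cauchy–Schwarz, we conclude that

$$
\sum_{\alpha\ge1}q(w_\alpha,Re_\alpha)\le C_a\,\eta E\,(Q+\eta E).
$$

The same bounds and (3.4) give

$$
\frac2\lambda\sum H(e_\alpha,R^2e_\alpha)\le\frac2\lambda\,\ell E\,|R|\Big(\sum|Re_\alpha|^2\Big)^{1/2}\le C_a\,\eta E\,(Q+\eta E).
$$

For $\alpha=0$, we have $Re_0=0$ and $w_0=(a-2Z)\varepsilon Z_s-\eta G_0$. Hence

$$
q(w_0,Re_0)=w_0^2\le C_a(\varepsilon^2+\eta^2E^2).
$$

Insert these three estimates and (3.7) into (3.11). With a uniform $C_0>0$ independent of $a$ and $\eta$, we get

$$
\begin{aligned}
0&\le-(a-C_0)\tau-2Q^2-2\eta E^2+C_a\big(\eta EQ+\eta^2E^2+\varepsilon^2\big)\\
&\le-(a-C_0)\tau-\big(2-(C_a+C_a^2)\eta\big)\eta E^2+C_a\varepsilon^2 .
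\end{aligned}
$$

Choose $a=C_0+2$. Then choose $\eta\le1/a$ with $(C_a+C_a^2)\eta\le2$, and $\varepsilon_0\le1$ with $C_a\varepsilon_0^2\le1$. Since $\tau\ge1$, the last line is at most $-1$. This is the desired contradiction. ∎

## 4. Two consequences

In this section, $u$ solves (2.1) with $\varepsilon\le\varepsilon_0$.

**Lemma 4.** *Let $\kappa=1/(16C_1)$. If $\tilde u\in C^1(Y)$ and $\sup_Y|u-\tilde u|\le\kappa$, then $\ell(u)\le2\ell(\tilde u)$.*

*Proof.* Write $\ell=\ell(u)$ and $\tilde\ell=\ell(\tilde u)$. We may assume $\ell>1$. Let $|\nabla_Xu|$ attain its maximum at $(x_0,t_0)$. Let $\gamma$ be the unit speed geodesic in $X$ starting at $x_0$ in the direction $-\nabla_Xu(x_0,t_0)$. Put $s=u_t(x_0,t_0)$ and

$$
\psi(r)=Z(\gamma(r),s)=\min_{0\le t\le1}\big(u(\gamma(r),t)-st\big).
$$

At every $r$, the continuous function $\psi$ is touched from above by a smooth function with second derivative at most $C_1\ell^2$. If the minimizing $t$ lies in $(0,1)$, we can use $\psi$ itself, by Proposition 3. If it equals $j\in\{0,1\}$, we can use $\varphi_j\circ\gamma-sj$. Hence $\psi(r)-C_1\ell^2r^2/2$ is concave.

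At $r=0$, the function $u(\gamma(r),t_0)-st_0$ touches $\psi$ from above and has derivative $1-\ell$. So, for $r>0$,

$$
\psi(r)\le\psi(0)-(\ell-1)r+\tfrac12C_1\ell^2r^2 .
$$

The same minimum formed with $\tilde u$ is $(\tilde\ell-1)$-Lipschitz in $r$, and it differs from $\psi$ by at most $\kappa$. Thus

$$
\psi(r)\ge\psi(0)-2\kappa-(\tilde\ell-1)r .
$$

Together these give $\ell\le\tilde\ell+2\kappa/r+C_1\ell^2r/2$. Taking $r=1/(2C_1\ell)$ yields $\ell\le\tilde\ell+\ell/2$. ∎

**Lemma 5.** *If $\ell(u)\le\ell_0$, then $\|u\|_{C^2(Y)}\le C(X,\omega,M,\delta,\ell_0)$.*

*Proof.* Constants in this proof may depend on $\ell_0$. Write $b=d_Xu_t$ and $c=u_{tt}$.

*The bound for $b$ on $\partial Y$.* Let $W=\nabla_X(u-\underline u)$. Differentiating (2.1) along $X$ and using the Ricci identity gives $|\mathcal LW|\le C\mathcal T$, where $\mathcal L$ acts covariantly. Therefore $\mathcal L|W|\ge-C\mathcal T$ wherever $W\ne0$.

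The function $|W|+C'(\underline u-u)$ vanishes on $\partial Y$. At a positive maximum we would have $W\ne0$, because $\underline u\le u$. For $C'>C/\delta$, inequality (2.2) rules out such a maximum. Hence $|W|\le C'mt(1-t)$, by (2.3). Dividing by $t(1-t)$ and letting $t\to0,1$ gives $|b|\le C$ on $\partial Y$.

*The bound for $c$.* At a point with $t=j\in\{0,1\}$, either $c\le|b|^2/\delta$, or

$$
S(B_u)\ge\big[(1-2\delta)g+\nabla^2\varphi_j\big]+\delta g .
$$

In the second case $f(S(B_u))\ge\delta$, so $c\le\varepsilon^2/\delta$. Thus $c\le C$ on $\partial Y$. Differentiating (2.1) twice in $t$ and using concavity gives $\mathcal Lu_{tt}\ge0$. Hence $0<c\le C$ on $Y$.

*The remaining derivatives.* Apply Proposition 3 to $\xi+\rho\partial_s$ with $\rho=b(\xi)/(1+c)$. By (3.1), the result is

$$
N+\frac{b\otimes b}{c(1+c)}\le C_1\ell_0^2\,g .
$$

Since $\operatorname{tr}N>-2n$, this gives both $|N|\le C$ and $|b|^2/c\le C(1+c)$. As $c\le C$, we have bounded $b$ and $\nabla_X^2u=N+b\otimes b/c$. The lower order terms are bounded by (2.3) and $\ell_0$. ∎

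## 5. Solving the regularized equation

**Proposition 6.** *For $0<\varepsilon\le\varepsilon_0$, problem (2.1) has a solution $u_\varepsilon$, and $\|u_\varepsilon\|_{C^2(Y)}\le C$ with $C$ uniform.*

*Proof.* Fix $\varepsilon$. By convexity of $\Gamma$, the data $\theta\varphi_0,\theta\varphi_1$ satisfy (1.3) for every $\theta\in[0,1]$, with the same $M$ and $\delta$. Let $u^\theta$ be the solution with these data, when it exists. It is unique by Lemma 2. Put

$$
I=\{\theta\in[0,1]:\ u^{\theta'}\text{ exists for every }\theta'\in[0,\theta]\}.
$$

Then $0\in I$, with $u^0=\varepsilon^2t(t-1)/2$ and $\ell(u^0)=1$.

For $\theta,\theta'\in I$, Lemma 2 gives $|u^\theta-u^{\theta'}|\le M|\theta-\theta'|$. Divide $[0,\theta]$ into $\lceil M/\kappa\rceil$ equal intervals and apply Lemma 4 to each. This gives the gradient estimate

$$
\ell(u^\theta)\le2^{\lceil M/\kappa\rceil}\qquad(\theta\in I).
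$$

By Lemma 5, $\|u^\theta\|_{C^2(Y)}\le C$ for $\theta\in I$, with $C$ uniform.

The operator $\mathcal L$ is strictly elliptic and has no zeroth order term. So the implicit function theorem and Schauder theory show that $I$ is open in $[0,1]$.

For closedness, the $C^2$ bound gives upper bounds for $c$ and for $f(S(B_{u^\theta}))\le f(g+\nabla_X^2u^\theta)$. The product $c\,f(S(B_{u^\theta}))$ equals $\varepsilon^2$, so both factors are at least $\varepsilon^2/C$. Since $f$ tends to zero at $\partial\Gamma$, the forms $B_{u^\theta}$ stay in a compact subset of $\mathcal C$, which may depend on $\varepsilon$. By (EK), the family $(u^\theta)_{\theta\in I}$ is bounded in $C^\infty(Y)$, and its limits are again solutions. So $I$ is closed.

Thus $I=[0,1]$, and we take $u_\varepsilon=u^1$. ∎

## 6. Proof of the theorem

**Convergence and regularity.** Put

$$
\phi_\varepsilon=u_\varepsilon+\varepsilon(u_\varepsilon-\underline u).
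$$

This function has boundary values $\varphi_0,\varphi_1$, and $B_{\phi_\varepsilon}=(1+\varepsilon)B_{u_\varepsilon}-\varepsilon B_{\underline u}$. By (1.5) and (2.2),

$$
DF(B_{u_\varepsilon})[B_{\phi_\varepsilon}]\le(1+\varepsilon)\varepsilon-3\varepsilon<0 .
$$

But $DF(B_{u_\varepsilon})$ is nonnegative on $\overline{\mathcal C}$, again by (1.5). So $B_{\phi_\varepsilon}\notin\overline{\mathcal C}$ at every point.

Let $v$ be a subsolution satisfying (1.2). If $v-\phi_\varepsilon$ were positive somewhere, it would attain an interior maximum. At that point $B_{\phi_\varepsilon}\in\overline{\mathcal C}$, which is impossible. Hence $v\le\phi_\varepsilon$. Since $u_\varepsilon$ is itself a subsolution by Lemma 1, we get

$$
u_\varepsilon\le U\le\phi_\varepsilon\le u_\varepsilon+m\varepsilon .
$$

Thus $u_\varepsilon\to U$ uniformly. By Proposition 6, $U$ extends to a function in $C^{1,1}(Y)$ with the stated bound and boundary values.

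**$U$ is a viscosity solution.** Let a smooth function $\phi$ touch $U$ at an interior point $y$. After a fourth order perturbation, we may assume the contact is strict.

If the contact is from above, then $u_\varepsilon-\phi$ has local maxima at points $y_\varepsilon\to y$. At these points $B_\phi\ge B_{u_\varepsilon}$, so $B_\phi\in\mathcal C$. Hence $B_\phi(y)\in\overline{\mathcal C}$.

If the contact is from below, we similarly find $y_\varepsilon\to y$ at which $B_\phi\le B_{u_\varepsilon}$. If $B_\phi(y)$ belonged to $\mathcal C$, then $F(B_\phi(y_\varepsilon))\le\varepsilon$ for small $\varepsilon$. This would contradict $F(B_\phi(y))>0$.

**Uniqueness.** Let $v\in C(Y)$ be a viscosity solution with the same boundary values. Then $v\le U$, by the definition of $U$. Since $v$ is a supersolution and $B_{u_\varepsilon}\in\mathcal C$, the function $v-u_\varepsilon$ has no interior minimum. Therefore $v\ge u_\varepsilon$. Letting $\varepsilon\to0$ gives $v=U$.

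**The equation holds almost everywhere.** Up to a positive constant, the left side of (1.1) is $P(B_u)\,\omega^n$, where

$$
P(B)=c\,\sigma_k(A^{1,1})-D\sigma_k(A^{1,1})\big[(b\otimes b)^{1,1}\big].
$$

The matrix $(b\otimes b)^{1,1}$ has rank at most one, and $\sigma_k$ is affine in such directions. So $P(B)=c\,\sigma_k(S(B)^{1,1})$ when $c>0$.

It follows that $P=0$ on $\partial\mathcal C$. Indeed, at a boundary point with $c>0$ we have $S(B)\in\partial\Gamma$. At a boundary point with $c=0$, we pass to the limit in the inequality $0<P(B)\le c\,\sigma_k(A^{1,1})$, which holds on $\mathcal C$.

At almost every point, $U$ has a second order Taylor expansion. Test $U$ there with its Taylor polynomial, plus or minus a small positive definite quadratic. This shows that $B_U\in\overline{\mathcal C}\setminus\mathcal C$. Hence (1.1) holds almost everywhere.

**The slices.** Fix $t\in[0,1]$. The forms $g+\nabla_X^2u_\varepsilon(\cdot,t)\ge S(B_{u_\varepsilon})$ lie in $\Gamma$ and are uniformly bounded. They converge weak-$*$ in $L^\infty(X)$ to $g+\nabla_X^2U(\cdot,t)$. Since $\overline\Gamma$ is closed and convex, the limit lies in $\overline\Gamma$ almost everywhere. This completes the proof. ∎

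**Remark.** Beyond (F1)–(F3), the polynomial $\sigma_k$ was used only to identify the limiting equation with (1.1). The existence, uniqueness and $C^{1,1}$ estimate for the viscosity solution therefore hold for every pair $(f,\Gamma)$ on the real symmetric forms of $\mathbb C^n$ that satisfies (F1)–(F3).
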